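\documentclass[aip,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Rearrangement of magnetic bags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirac operator on a bounded planar domain, with infinite mass boundary conditions and a non-negative magnetic field. Its first positive eigenvalue does not increase when the domain is replaced by a disk of the same area and the field by its symmetric decreasing rearrangement. For constant fields, this gives the relativistic counterpart of the isoperimetric inequality of Erd\H os, at every field strength and for every topology. We also obtain a sharp bound in terms of the flux alone and a sharp inequality in the lowest Landau level.
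\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbf a=(a_1,a_2)$ be a vector potential on $\R^2\approx\mathbb C$, with magnetic field $b=\partial_1a_2-\partial_2a_1$, and set
\[
D_\pm:=(\partial_1-i\,a_1)\pm i\,(\partial_2-i\,a_2)\,.
\]
On a smooth bounded domain $\Omega$, with outer normal $\nu=\nu_1+i\,\nu_2$, the magnetic Dirac operator of mass $m\ge0$ is
\begin{equation}\label{Dirac}
\begin{pmatrix}m&-i\,D_-\\-i\,D_+&-m\end{pmatrix},\qquad v=i\,\eta\,\nu\,u\ \mbox{ on }\partial\Omega\,,
\end{equation}
acting on spinors $(u,v)\in\mathrm H^1(\Omega;\mathbb C^2)$. For any $\eta>0$ it is self-adjoint with discrete spectrum~\cite{BFSV1}. The choice $\eta=1$ is the \emph{infinite mass}, or \emph{bag}, condition used for graphene quantum dots. Let $E_1(\Omega,b)$ be the smallest positive eigenvalue. Our goal is the \emph{magnetic Faber-Krahn inequality}
\begin{equation}\label{FK}
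E_1(\Omega,b)\ge E_1(\Omega^*,b^*)\quad\mbox{for }b\ge0\,,
\end{equation}
where $\Omega^*$ is the centered disk with the area of $\Omega$ and $b^*$ is the symmetric decreasing rearrangement of $b$: see Corollary~\ref{Cor:Dirac}.

For the Dirichlet Laplacian with a constant field, Erd\H os~\cite{Erdos} showed in 1996 that the disk is optimal. For the Dirac operator without field, a non-sharp bound~\cite{BFSV2} led to a Faber-Krahn conjecture~\cite{ABLO}, recently proved by Ammari and Qiu~\cite{AQ}. With a field, the available results are asymptotic. The eigenvalue is exponentially small for strong fields~\cite{BLRS}, and Lotoreichik and Morin~\cite{LM} proved that, among simply connected domains, optimal shapes approach a disk as a constant field tends to infinity. To our knowledge, the optimality of the disk was open at every non-zero field strength. Inequality~\eqref{FK} settles this question and optimizes the profile of the field at the same time.

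One step of our proof has a parallel in the study of \emph{magnetic rings} by Dolbeault, Esteban, Laptev and Loss~\cite{DELL} (see also Nazarov and Shcheglova~\cite{NS}). They first show that an optimizer $u$ on the circle has no zero. Dividing by $|u|^2$ and integrating around the circle then eliminates the phase, and leaves only $\int|u|^{-2}$ and the flux shifted by an integer. In the plane, our rings are the boundary curves of a set that minimizes an auxiliary functional, the function $u$ being frozen. This functional is inspired by the method of Bossel and Daners~\cite{Bossel,Daners}. Drawing information from its Euler-Lagrange equation is in the spirit of isoperimetric comparison and of $\mu$-bubbles~\cite{Kleiner,Gromov}. Quantized circulations, along level lines, also appear in the proof of Erd\H os.

\section{Main results}

Unless otherwise stated, $b\in\mathrm L^\infty(\R^2)$ is non-negative and the gauge is such that $\mathbf a\in\mathrm W^{1,4}_{\rm loc}(\R^2)$. In particular $\mathbf a$ is continuous, and its circulation around a hole of $\Omega$ is the flux of $b$ through that hole. Beyond the outer boundary of $\Omega$, the field can be replaced by $0$ without changing the spectrum. With $r=|\mathbf x|$, let
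\[
b^*(r):=\inf\left\{t\ge0\,:\,|\{b>t\}|\le\pi r^2\right\},
\]
so that $b^*=b$ if $b$ is constant, and define
\begin{gather*}
\phi(r):=\int_0^rb^*(t)\,t\,dt\,,\quad W(r):=\int_0^r\frac{\phi(t)}t\,dt\,,\\
g(r):=r\,e^{-2W(r)}\,.
\end{gather*}

Let $\Omega$ be a bounded Lipschitz domain of area $\pi R^2$. For $\alpha>0$, we denote by $\mu_{\Omega,b}(\alpha)$ the largest $\mu$ such that
\begin{equation}\label{Ineq}
\int_\Omega|D_+u|^2\,d\mathbf x+\alpha\int_{\partial\Omega}|u|^2\,ds\ge\mu\int_\Omega|u|^2\,d\mathbf x
\end{equation}
for all $u\in\mathrm H^1(\Omega;\mathbb C)$. In polar coordinates $(r,\vartheta)$, the field $b^*$ derives from $r^{-1}\phi(r)\,\mathbf e_\vartheta$, and for this potential
\begin{equation}\label{polar}
D_\pm=e^{\pm i\vartheta}\Big(\partial_r\pm\frac ir\,\partial_\vartheta\pm\frac\phi r\Big)\,.
\end{equation}
The test functions $u=e^{-W}f(r)$ show that $\mu_{\Omega^*,b^*}(\alpha)$ is at most
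\begin{equation}\label{radial}
\mu_\star(\alpha):=\min_f\frac{\int_0^R|f'|^2\,g\,dr+\alpha\,|f(R)|^2\,g(R)}{\int_0^R|f|^2\,g\,dr}\,.
\end{equation}

\begin{thm}\label{main} For any bounded Lipschitz domain $\Omega$, any bounded field $b\ge0$ and any $\alpha>0$,
\[
\mu_{\Omega,b}(\alpha)\ge\mu_{\Omega^*,b^*}(\alpha)=\mu_\star(\alpha)\,.
\]
If~\eqref{Ineq} is an equality with $\mu=\mu_\star(\alpha)$ for some $u\in C^1(\R^2)$ which is not identically zero in $\Omega$, then $\Omega$ is a disk.
\end{thm}

On $\mathrm H^1_0(\Omega)$, the first term of~\eqref{Ineq} is $\int_\Omega\big(|(\nabla-i\,\mathbf a)\,u|^2-b\,|u|^2\big)d\mathbf x$. For a constant field, the limit $\alpha\to+\infty$ therefore returns the inequality of Erd\H os. Finite values of $\alpha$ correspond to the Dirac operator, by a known reduction to the upper component~\cite{DES,ABLO,BLRS,DMS}.

\begin{cor}\label{Cor:Dirac} Let $\Omega$ be a smooth bounded domain, $m\ge0$ and $\eta>0$. Then~\eqref{FK} holds, and it is strict unless $\Omega$ is a disk. In particular, for any constant field $B>0$,
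\[
E_1(\Omega,B)\ge E_1(\Omega^*,B)\,,
\]
with equality if and only if $\Omega$ is a disk.
\end{cor}

If $m=0$ and $\eta=1$, then $E_1(\Omega^*,B)$ is the first positive root $E$ of
\[
E\,R\;{}_1F_1\big(1-\tfrac{E^2}{2B};2;\tfrac{BR^2}2\big)=2\;{}_1F_1\big(-\tfrac{E^2}{2B};1;\tfrac{BR^2}2\big)\,,
\]
and it is larger than $\frac12\,B\,R/(e^{BR^2/2}-1)$. For non-constant fields, our equality statement identifies the domain only: we do not classify the optimal fields.

If only the total flux is known, the extremal configuration is a \emph{Bohm-Aharonov solenoid} at the center of a disk. For $a\in(0,1)$, let $\zeta_a$ be the first positive root of the equation $J_{-a}=J_{1-a}$ between Bessel functions. For instance, $\zeta_{1/2}=\pi/4$.

\begin{cor}\label{Cor:AB} Let $\Omega$ be a smooth bounded domain, $m=0$ and $\eta=1$. If $\int_{\R^2}b\,d\mathbf x\le2\pi a$ with $a\in(0,1)$, then
\[
E_1(\Omega,b)>\zeta_a\,\sqrt{\pi/|\Omega|}
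\]
and the constant $\zeta_a$ is optimal. For $a\ge1$, no such bound holds with a positive constant.
\end{cor}

The limit $\alpha\to0$ in Theorem~\ref{main} concerns the \emph{lowest Landau level}.

\begin{cor}\label{Cor:LLL} Let $B>0$ and let $\Omega$ be a bounded Lipschitz domain of area $\pi R^2$. If $F\in\mathrm H^1(\Omega)$ is holomorphic, then
\[
\int_\Omega|F|^2e^{-\frac B2|\mathbf x|^2}d\mathbf x\le\frac{e^{BR^2/2}-1}{B\,R}\int_{\partial\Omega}|F|^2e^{-\frac B2|\mathbf x|^2}ds\,,
\]
with equality if $\Omega=\Omega^*$ and $F$ is constant.
\end{cor}

For $B=0$ and simply connected domains, the corresponding estimate follows from Carleman's inequality~\cite{Carleman}. Corollary~\ref{Cor:LLL} can be seen as a boundary version of the concentration inequality of Nicola and Tilli~\cite{NT} for entire functions.

\section{Proof of Theorem~\ref{main} and further results}

Given $\lambda>0$, let $f_\lambda$ be the solution of
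\[
(g\,f')'+\lambda\,g\,f=0\,,\quad f(0)=1\,,\quad f'(0)=0\,,
\]
and let $R_\lambda$ be its first zero. On $(0,R_\lambda)$, the function $\beta=\beta_\lambda:=-f_\lambda'/f_\lambda$ is positive and of class $C^1$. It satisfies $\beta\sim\lambda\,r/2$ as $r\to0$ and
\begin{equation}\label{Riccati}
\beta'=\lambda+\beta^2-(1-2\,\phi)\,\frac\beta r\,.
\end{equation}
The minimizer in~\eqref{radial} is the ground state of a weighted Robin problem on the disk, so it is positive on $[0,R]$. Hence
\begin{equation}\label{match}
R<R_\lambda\quad\mbox{and}\quad\beta_\lambda(R)=\alpha\quad\mbox{if }\lambda=\mu_\star(\alpha)\,.
\end{equation}
We shall use the dimensionless quantities
\[
p:=\frac{r\,\beta'}\beta\,,\quad q:=\frac{r\,(\lambda+\beta^2)}\beta\,,\quad\delta:=\frac{r^2\,b^*(r)}2\,.
\]
Since $b^*$ is non-increasing, $0\le\delta\le\phi$. Equation~\eqref{Riccati} reads
\begin{equation}\label{pq}
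q=p+1-2\,\phi\,.
\end{equation}

\begin{lem}\label{Lem:beta} The radius $R_\lambda$ is finite and $\beta$ increases from $0$ to $+\infty$ on $[0,R_\lambda)$. For any $r\in(0,R_\lambda)$,
\begin{equation}\label{pbound}
p>1+\delta\,,\quad0<q\le p+1\,,\quad q<2\,(p-\delta)\,,
\end{equation}
\begin{equation}\label{gbound}
g(r)\,\beta(r)<\big(\lambda+\beta(r)^2\big)\int_0^rg\,dt\,.
\end{equation}
\end{lem}
The proof is given in Appendix~\ref{App:beta}.

\medskip Now fix $u\in C^1_c(\R^2;\mathbb C)$ and $\lambda'\in(0,\lambda]$, and let $U:=\{u\neq0\}$. We use the standard theory of sets of finite perimeter~\cite{Maggi} and write $\partial^*$ for the reduced boundary. A set $\omega\subset U$ is \emph{admissible} if it has locally finite perimeter in $U$ and
\[
r_\omega:=\sqrt{\frac{|\omega|}\pi}<R_\lambda\,,\quad\mathcal P[\omega]:=\int_{U\cap\,\partial^*\omega}|u|^2\,ds<+\infty\,.
\]
On admissible sets we consider
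\[
\mathcal F[\omega]:=\int_\omega\big(|D_+u|^2-\lambda'\,|u|^2\big)\,d\mathbf x+\beta(r_\omega)\,\mathcal P[\omega]\,.
\]
A minimizer of $\mathcal F$ is called \emph{non-trivial} if $\mathcal P[\omega]>0$. In the next three lemmas, $\omega$ is a non-trivial minimizer, the functions $\beta$, $\phi$, $p$, $q$, $\delta$ are evaluated at $r=r_\omega$, and
\[
c:=\frac{\beta'(r)}{2\pi r}\,\mathcal P[\omega]>0\,.
\]
The constant $c$ is a cost per unit area. It does not degenerate with $u$, and this keeps $\omega$ away from the zeros.

\begin{lem}\label{Lem:zeros} There is an $\varepsilon_0>0$ such that $|u|\ge\varepsilon_0$ a.e.\ in $\omega$.
\end{lem}
Take a point $\mathbf x\in\omega$ of density one and let $\D_t$ be the disk of center $\mathbf x$ and radius $t$. Set
\[
\varepsilon:=|u(\mathbf x)|\,,\quad T:=\frac\varepsilon{2\,\|\nabla u\|_\infty}\,,\quad M(t):=|\omega\cap\D_t|>0\,.
\]
On $\D_T$ we have $\varepsilon/2\le|u|\le3\,\varepsilon/2$. For a.e.\ $t<T$, passing from $\omega$ to $\omega_t:=\omega\setminus\D_t$ creates a boundary of length $M'(t)$. By the isoperimetric inequality for $\omega\cap\D_t$, it erases a boundary of length at least $2\sqrt{\pi M}-M'$. Thus
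\[
\mathcal P[\omega_t]-\mathcal P[\omega]\le\tfrac12\,\varepsilon^2\,\big(5\,M'-\sqrt{\pi M}\big)\,.
\]
With $\beta_t:=\beta(r_{\omega_t})\le\beta$, minimality gives
\[
(\beta-\beta_t)\,\mathcal P[\omega]-\tfrac94\,\lambda\,\varepsilon^2M\le\beta_t\,\big(\mathcal P[\omega_t]-\mathcal P[\omega]\big)\,.
\]
If $\varepsilon$ is below a threshold independent of $\mathbf x$, the left-hand side is at least $c\,M/2$. Then $N:=\sqrt M$ satisfies
\[
10\,N'\ge\sqrt\pi+\frac c{\beta\,\varepsilon^2}\,N\quad\mbox{a.e. on }(0,T)\,.
\]
The first term yields $N(t)\ge\sqrt\pi\,t/10$. Inserting this in the second term, we get $N(T)\ge c\,\sqrt\pi\,T^2/(200\,\beta\,\varepsilon^2)$. Since $N(T)\le\sqrt\pi\,T$, it follows that $\varepsilon\ge c/(400\,\beta\,\|\nabla u\|_\infty)$.\eop

We can now view each boundary curve $\gamma$ of $\omega$ as a magnetic ring. Let $\nu$ be the outer normal of $\omega$, orient $\gamma$ by $\tau=i\,\nu$, and let $\kappa$ be the curvature, positive if $\omega$ is a disk. Writing locally $u=|u|\,e^{i\theta}$, we define the relative length, the relative weight and the circulation of $\gamma$ by
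\begin{gather*}
y_\gamma:=\frac{|\gamma|}{2\pi r}\,,\quad w_\gamma:=\frac1{\mathcal P[\omega]}\int_\gamma|u|^2\,ds\,,\\
\Theta_\gamma:=\frac1{2\pi}\int_\gamma\big(\kappa+2\,\partial_\tau\theta-2\,\mathbf a\cdot\tau\big)\,ds\,.
\end{gather*}

\begin{lem}\label{Lem:ring} Up to a null set, $\omega$ is an open set of class $C^2$ with $\overline\omega\subset U$. Each of its finitely many boundary curves satisfies
\begin{equation}\label{ring}
p\,\frac{y_\gamma^2}{w_\gamma}+\Theta_\gamma\le q\,y_\gamma\,,
\end{equation}
and the inequality is strict if $\lambda'<\lambda$.
\end{lem}
By Lemma~\ref{Lem:zeros}, the weight $|u|^2$ is of class $C^1$ and bounded from below near $\overline\omega$. Let $\omega'$ differ from $\omega$ only in a compact subset of a small disk $\D_t$ in that region. As $\beta$ is positive and $C^1$ near $r$, minimality gives $\mathcal P[\omega]\le\mathcal P[\omega']+C\,t^2$, hence
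\[
\Per(\omega;\D_t)\le(1+C\,t)\,\Per(\omega';\D_t)+C\,t^2\,.
\]
Removing a slightly smaller disk from $\omega$ shows that $\Per(\omega;\D_t)\le C\,t$. With a larger constant, we deduce that
\[
\Per(\omega;\D_t)\le\Per(\omega';\D_t)+C\,t^2\,.
\]
By Tamanini's theorem~\cite{Tamanini}, a planar set with this property is equivalent to an open set of class $C^1$, without singular points. The compact set $\partial\omega$ is therefore a finite union of disjoint Jordan curves.

Write $\partial\omega$ locally as the graph of a function $h$. The first variation of $\mathcal F$ shows that $|u|^2\,h'/\sqrt{1+h'^2}$ has a continuous distributional derivative. Hence $h\in C^2$ and
\[
|D_+u|^2-\lambda'\,|u|^2+c+\beta\,\big(\kappa\,|u|^2+\partial_\nu|u|^2\big)=0\quad\mbox{on }\partial\omega\,.
\]
From $\overline\nu\,D_+=\nu\cdot(\nabla-i\,\mathbf a)+i\,\tau\cdot(\nabla-i\,\mathbf a)$ we obtain
\[
2\,\mathrm{Re}\big(\overline{\nu\,u}\,D_+u\big)=\partial_\nu|u|^2-2\,|u|^2\,(\partial_\tau\theta-\mathbf a\cdot\tau)\,.
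\]
We complete the square and divide by $|u|^2$:
\begin{multline*}
\Big|\frac{D_+u}u+\beta\,\nu\Big|^2+\frac c{|u|^2}\\
+\beta\,\big(\kappa+2\,\partial_\tau\theta-2\,\mathbf a\cdot\tau\big)=\lambda'+\beta^2\,.
\end{multline*}
Dropping the first term and integrating around $\gamma$ gives
\[
c\int_\gamma\frac{ds}{|u|^2}+2\pi\beta\,\Theta_\gamma\le(\lambda'+\beta^2)\,|\gamma|\,.
\]
Finally $\int_\gamma|u|^{-2}\,ds\ge|\gamma|^2/(w_\gamma\,\mathcal P[\omega])$ by the Cauchy-Schwarz inequality, and~\eqref{ring} follows after a division by $2\pi\beta$.\eop

The winding numbers of $u$ are unknown, and $\omega$ may have holes even if $\Omega$ has none. The next proof shows that whenever a hole lowers the circulation of the outer ring, its own ring carries enough weight to make up for it.

\begin{lem}\label{Lem:rigidity} If $\mathcal F$ has a non-trivial minimizer $\omega$, then $\lambda'=\lambda$ and $\omega$ is a disk.
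\end{lem}
Let $G$ be a connected component of $\omega$ and $\sigma:=|G|/|\omega|$. Denote by $\gamma_0$ its outer curve, by $\gamma_1,\dots,\gamma_n$ its inner curves ($n\ge0$), and by $H_j$ the region enclosed by $\gamma_j$. We write $y_j$, $w_j$, $\Theta_j$ for the quantities attached to $\gamma_j$. The isoperimetric inequality says that $|H_j|\le\pi r^2\,y_j^2$, and in particular $y_0^2\ge\sigma$.
\\[4pt]
1) \emph{Circulations.} Let $k_j\in\mathbb Z$ be the winding number of $u$ along the oriented curve $\gamma_j$. Since $u$ has no zero in $\overline G$, we have $k_0+\dots+k_n=0$. The total curvature is $2\pi$ on $\gamma_0$ and $-2\pi$ on the other curves, so Stokes' formula gives
\begin{align*}
\Theta_0&=1+2\,k_0-\frac1\pi\int_{H_0}b\,d\mathbf x\,,\\
\Theta_j&=-1+2\,k_j+\frac1\pi\int_{H_j}b\,d\mathbf x\quad(j\ge1)\,.
\end{align*}
Split $b=(b-b^*(r))_++\min\{b,b^*(r)\}$. By equimeasurability, the first term has integral $2\pi\,(\phi-\delta)$ over $\R^2$. The second one has integral at most $2\pi\delta$ over $G$. For $j\ge1$, let
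\[
\varphi_j:=\frac1{2\pi}\int_{H_j}\min\{b,b^*(r)\}\,d\mathbf x\in[0,\delta\,y_j^2]\,.
\]
Then $\frac1{2\pi}\int_{H_0}b\,d\mathbf x\le\phi+\sum_{j\ge1}\varphi_j$. With $e_j:=k_j+\varphi_j$ and $S:=\sum_{j\ge1}(e_j)_+$, we deduce from~\eqref{pq} that
\begin{equation}\label{circ}
\Theta_0\ge q-p-2\,S\,,\qquad\Theta_j\ge2\,e_j-1\quad(j\ge1)\,.
\end{equation}
2) \emph{Inner rings.} Assume that $e_j>0$. Because $k_j$ is an integer, either $k_j\ge1$ and $e_j\ge1$, or $k_j\le0$ and $e_j\le\delta\,y_j^2$. In both cases,~\eqref{ring},~\eqref{circ} and Lemma~\ref{Lem:elementary} of Appendix~\ref{App:elementary} yield
\[
p\,\frac{y_j^2}{w_j}\le q\,y_j+1-2\,e_j<p\,y_j^2\,\frac{p+2\,e_j}{2\,e_j}\,.
\]
Hence $w_j>2\,e_j/(p+2\,S)$ for these indices, and
\begin{equation}\label{inner}
\sum_{j\ge1}w_j\ge\frac{2\,S}{p+2\,S}\,.
\end{equation}
3) \emph{The outer ring.} By~\eqref{ring} and~\eqref{circ},
\[
p\,\frac{y_0^2}{w_0}\le q\,(y_0-1)+p+2\,S\,.
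\]
If $y_0<1$, the right-hand side is smaller than $p+2\,S$, and we use $y_0^2\ge\sigma$. If $y_0>1$, it is smaller than $(p+2\,S)\,y_0^2$, because $q<2\,p$ implies $q\,(y_0-1)<p\,(y_0^2-1)$. If $y_0=1$, it equals $p+2\,S$. In all cases
\begin{equation}\label{outer}
w_0\ge\frac{\sigma\,p}{p+2\,S}\,,
\end{equation}
and equality requires $y_0=1$, $\sigma=1$ and $\lambda'=\lambda$.

Adding~\eqref{inner} and~\eqref{outer}, we find $\sum_{j\ge0}w_j\ge\sigma$. Both sides add up to $1$ when $G$ runs over the components of $\omega$, so that~\eqref{outer} is an equality. Thus $\lambda'=\lambda$, and $\omega=G$ is a set of area $\pi r^2$ enclosed by a curve of length $2\pi r$. It is a disk.\eop

\begin{lem}\label{Lem:sets} Let $\lambda>0$ and let $\omega_0$ be a bounded set of finite perimeter with $r_{\omega_0}<R_\lambda$. For any $u\in C^1(\R^2;\mathbb C)$,
\[
\int_{\omega_0}\big(|D_+u|^2-\lambda\,|u|^2\big)\,d\mathbf x+\beta_\lambda(r_{\omega_0})\int_{\partial^*\omega_0}|u|^2\,ds\ge0\,.
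\]
\end{lem}
Choose an open disk $\D\supset\overline{\omega_0}$ of radius larger than $R_\lambda$. The left-hand side is continuous with respect to $u\in C^1(\overline\D)$. After mollifying $u$ and subtracting a small regular value, given by Sard's theorem, we may assume that $u$ has finitely many zeros in $\overline\D$. We then multiply $u$ by a smooth function which equals $1$ near $\overline{\omega_0}$, is positive in $\D$ and vanishes elsewhere. Now $U$ is a disk minus finitely many points. It is connected and $|U|>\pi R_\lambda^2$.

If the inequality fails, then $\inf\mathcal F<0$ for some $\lambda'\in(0,\lambda)$. Let $(\omega_n)_{n\ge1}$ be a minimizing sequence with $\mathcal F[\omega_n]\le\frac12\inf\mathcal F$. The areas $|\omega_n|$ stay away from $0$, because $\mathcal F[\omega_n]\ge-\lambda\,\|u\|_\infty^2\,|\omega_n|$. Moreover
\begin{equation}\label{apriori}
\beta(r_{\omega_n})\,\mathcal P[\omega_n]\le\lambda\,\|u\|_2^2\,,
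\end{equation}
so that $\mathcal P[\omega_n]$ is bounded. By compactness in $\mathrm{BV}_{\rm loc}(U)$, and since $|U|$ is finite, a subsequence converges in $\mathrm L^1(U)$ to a set $\omega$ with $\mathcal P[\omega]\le\liminf\mathcal P[\omega_n]$.

We have $0<|\omega|\le\pi R_\lambda^2<|U|$ and $U$ is connected, hence $\mathcal P[\omega]>0$. By~\eqref{apriori}, $\beta(r_{\omega_n})$ is bounded, which means that $r_\omega<R_\lambda$. So $\omega$ is a non-trivial minimizer with $\lambda'<\lambda$, in contradiction with Lemma~\ref{Lem:rigidity}.\eop

Let us complete the proof of Theorem~\ref{main}. Take $\lambda=\mu_\star(\alpha)$ and $\omega_0=\Omega$ in Lemma~\ref{Lem:sets}. By~\eqref{match} and by density in $\mathrm H^1(\Omega)$, we get $\mu_{\Omega,b}(\alpha)\ge\mu_\star(\alpha)$. This applies also to $(\Omega^*,b^*)$, for which the reverse inequality is already known.

Next assume that $u$ realizes the equality. We may suppose that it has compact support, and we take $\lambda'=\lambda$. We claim that $\mathcal F[\omega]\ge0$ for every admissible $\omega$. Indeed, let $U_\varepsilon:=\{|u|>\varepsilon\}$. By the coarea formula, $\varepsilon^2\Per(U_\varepsilon)\to0$ along a sequence $\varepsilon\to0$. Lemma~\ref{Lem:sets} applies to $\omega\cap U_\varepsilon$ and
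\[
\mathcal P[\omega\cap U_\varepsilon]\le\mathcal P[\omega]+\varepsilon^2\Per(U_\varepsilon)\,,
\]
so the claim follows in the limit.

Consider $\omega=\Omega\cap U$, for which $\mathcal P[\omega]=\int_{\partial\Omega}|u|^2\,ds$. This number is positive. Otherwise $\int_\Omega(|D_+u|^2-\lambda\,|u|^2)\,d\mathbf x=0$, which contradicts Lemma~\ref{Lem:sets} for a slightly larger value of $\lambda$, as the condition $R<R_\lambda$ is open. Since $D_+u=0$ a.e.\ on $\{u=0\}$,
\[
0\le\mathcal F[\omega]=\big(\beta(r_\omega)-\beta(R)\big)\,\mathcal P[\omega]\le0\,.
\]
Hence $|\omega|=|\Omega|$ and $\omega$ is a non-trivial minimizer. By Lemma~\ref{Lem:rigidity}, the Lipschitz domain $\Omega$ coincides a.e.\ with a disk, and so it is a disk.\eop

The sign condition on the field cannot be removed.

\begin{prop} Let $m=0$, $\eta=1$ and let $\Omega$ be the ellipse with semi-axes $4$ and $1/4$. Then $E_1(\Omega,-B)<E_1(\Omega^*,-B)$ for all large enough $B$.
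\end{prop}
By charge conjugation, $-E_1(\Omega,-B)$ is the first negative eigenvalue for the field $B$. For simply connected analytic domains, Barbaroux, Le Treust, Raymond and Stockmeyer~\cite{BLRS} proved that
\[
E_1(\Omega,-B)=a_0\,B^{1/2}+c_0\,\Lambda_B\,B^{-1/2}+o(B^{-1/2})
\]
as $B\to+\infty$. Here $a_0$, $c_0>0$ are universal, and $\Lambda_B$ is the lowest eigenvalue of $(-i\,\partial_s+t_B)^2-\kappa^2/12$ on $\partial\Omega$, for some $t_B\in\R$.

For the unit disk, $\Lambda_B\ge-1/12$. The curvature of the ellipse is the cube of its support function, so $\int\kappa^2\,ds\ge\frac83\,4^3$. Its length $\ell$ lies in $[2\pi,8\pi]$. Testing with the best Fourier mode, we find
\[
\Lambda_B\le\frac{\pi^2}{\ell^2}-\frac1{12\,\ell}\int_{\partial\Omega}\kappa^2\,ds\le\frac14-\frac{16}{9\pi}<-\frac1{12}\,,
\]
and the conclusion follows.\eop

\section{Proof of Corollaries~\ref{Cor:Dirac},~\ref{Cor:AB} and~\ref{Cor:LLL}}

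By~\eqref{radial}, $\mu_\star$ is positive and concave, and $\mu_\star(\alpha)/\alpha$ is non-increasing. Let $K:=\int_0^Rg\,dr/g(R)$. From~\eqref{match},~\eqref{gbound} and the test function $f=1$, we get
\begin{equation}\label{twosided}
\frac1K-\alpha<\frac{\mu_\star(\alpha)}\alpha\le\frac1K\,.
\end{equation}
For a constant field, $K=(e^{BR^2/2}-1)/(B\,R)$.

We begin with Corollary~\ref{Cor:Dirac}. The function
\[
Z(E):=E-m-\frac{\mu_\star\big(\eta\,(E+m)\big)}{E+m}
\]
is continuous and strictly increasing on $(0,+\infty)$. It is negative near $0$ and positive for large $E$, so it has a unique zero $E_\star$. Let $(u,v)$ be an eigenspinor of~\eqref{Dirac} with eigenvalue $E>0$:
\[
-i\,D_-v=(E-m)\,u\,,\quad-i\,D_+u=(E+m)\,v\,.
\]
The second equation shows that $u\not\equiv0$. We multiply the first one by $(E+m)\,\overline u$ and integrate by parts:
\begin{multline*}
\int_\Omega|D_+u|^2\,d\mathbf x+\eta\,(E+m)\int_{\partial\Omega}|u|^2\,ds\\
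=(E^2-m^2)\int_\Omega|u|^2\,d\mathbf x\,.
\end{multline*}
Theorem~\ref{main} gives $Z(E)\ge0$, that is, $E\ge E_\star$.

Conversely, let $\lambda=E_\star^2-m^2=\mu_\star\big(\eta\,(E_\star+m)\big)$. By~\eqref{polar} and~\eqref{match},
\begin{equation}\label{spinor}
u=e^{-W}f_\lambda\,,\quad v=-\,\frac{i\,e^{i\vartheta}\,e^{-W}f_\lambda'}{E_\star+m}
\end{equation}
is an eigenspinor for $(\Omega^*,b^*)$ with eigenvalue $E_\star$. Hence $E_\star=E_1(\Omega^*,b^*)$, which proves~\eqref{FK}.

If $E=E_\star$, then $u$ realizes the equality in Theorem~\ref{main}. For $\eta>0$, the boundary condition in~\eqref{Dirac} satisfies the Shapiro-Lopatinskii condition. Elliptic regularity~\cite{ADN} gives first $(u,v)\in\mathrm W^{1,4}(\Omega)$ and then, since $\mathbf a\in\mathrm W^{1,4}(\Omega)$, $(u,v)\in\mathrm W^{2,4}(\Omega)$. Thus $u$ extends to a function in $C^1(\R^2)$, and $\Omega$ is a disk. For a constant field, all disks of radius $R$ have the same spectrum, by gauge invariance.

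For $b=B$ we have $f_\lambda={}_1F_1\big(-\frac\lambda{2B};1;\frac{Br^2}2\big)$. If $m=0$ and $\eta=1$, the equation stated after Corollary~\ref{Cor:Dirac} is $f_\lambda'(R)+E\,f_\lambda(R)=0$ with $\lambda=E^2$. Each positive root gives an eigenspinor as in~\eqref{spinor}, so $E_\star$ is the first one. The bound $E_\star>1/(2K)$ is~\eqref{twosided} with $\alpha=E_\star$.\eop

We turn to Corollary~\ref{Cor:AB}. Let $k:=E_\star$ and $\lambda=k^2$, so that $\beta(R)=k$. The function
\[
\widehat\beta(r):=k\,\frac{J_{1-a}(k\,r)}{J_{-a}(k\,r)}
\]
solves~\eqref{Riccati} with $\phi$ replaced by $a$. As $r\to0$, $\widehat\beta\sim\lambda\,r/(2-2\,a)$, so that $\beta<\widehat\beta$ near $0$. Since $\phi\le a$, this inequality persists as long as both functions are finite. If $k\,R\le\zeta_a$, we would get $k=\beta(R)<\widehat\beta(R)\le k$. Therefore $E_1(\Omega,b)\ge E_\star>\zeta_a/R$.

For the optimality, take $\Omega=\Omega^*$ and let $b$ equal $2\,a/\varepsilon^2$ on $\{r<\varepsilon\}$ and $0$ elsewhere. Then $g(r)/g(R)\le(r/R)^{1-2a}$, with equality for $r\ge\varepsilon$. Set $\alpha=\zeta_a/R$ and test~\eqref{radial} with $f=r^aJ_{-a}(\alpha\,r)$. For the weight $r^{1-2a}$, the quotient equals $\alpha^2$. By dominated convergence, and since $E_\star>\alpha$,
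\[
E_\star=\frac{\mu_\star(E_\star)}{E_\star}\le\frac{\mu_\star(\alpha)}\alpha\le\alpha+o(1)\quad\mbox{as }\varepsilon\to0\,.
\]
If $a\ge1$, the same fields give $K\to+\infty$, and $E_\star\le1/K$ by~\eqref{twosided}.\eop

Finally, for Corollary~\ref{Cor:LLL}, choose $\mathbf a=\frac B2\,(-x_2,x_1)$. Then $u=F\,e^{-B|\mathbf x|^2/4}$ satisfies $D_+u=0$. We write~\eqref{Ineq} with $\mu=\mu_\star(\alpha)$, divide by $\alpha$ and let $\alpha\to0$ using~\eqref{twosided}. The stated equality case is the definition of $K$.\eop

\appendix
\section{A proof of Lemma~\ref{Lem:beta}}\label{App:beta}

For $r\ge\lambda^{-1/2}$,~\eqref{Riccati} gives $\beta'\ge(\lambda+\beta^2)/2$. Hence $R_\lambda$ is finite. Since $f_\lambda'(R_\lambda)<0$, $\beta$ tends to $+\infty$ there.

Let $r\in(0,R_\lambda)$ be such that $\beta\le\beta(r)$ on $[0,r]$. Integrating $(g\,\beta)'=g\,(\lambda+\beta^2)$ and using $\beta(0)=0$, we obtain~\eqref{gbound}, that is, $q>r\,g(r)/\int_0^rg\,dt$. For $t\le r$, the monotonicity of $b^*$ gives $\phi(t)\le\phi(r)-\delta\,(1-t^2/r^2)$. As $(t\,g)'=2\,(1-\phi)\,g$, we find
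\begin{multline*}
r\,g(r)\ge\big(2-2\,\phi(r)+\delta\big)\int_0^rg\,dt\\
+\delta\int_0^r\Big(1-\frac{2\,t^2}{r^2}\Big)\,t\,e^{-2W(t)}\,dt\,.
\end{multline*}
The last integral is non-negative by Chebyshev's inequality. Indeed $1-2\,t^2/r^2$ and $e^{-2W}$ are both non-increasing, and the former has zero mean with respect to $t\,dt$. So $q>2-2\,\phi+\delta$, which by~\eqref{pq} means that $p>1+\delta$. In particular $\beta'(r)>0$.

Consequently the maximum of $\beta$ on any interval $[0,r_1]$ with $r_1<R_\lambda$ can only be attained at $r_1$. Thus $\beta$ is increasing and the above applies to every $r$. The other bounds in~\eqref{pbound} follow from $q\le p+1-2\,\delta$ and $1<p-\delta$.\eop

\section{An elementary inequality}\label{App:elementary}

\begin{lem}\label{Lem:elementary} Assume~\eqref{pbound} with $\delta\ge0$. Let $y>0$ and $e>0$ be such that $e\ge1$ or $e\le\delta\,y^2$. Then
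\[
X:=\Big(\frac{p^2}{2\,e}+p\Big)\,y^2+2\,e-1>q\,y\,.
\]
\end{lem}
If $e\ge1$, the arithmetic-geometric mean inequality gives
\begin{multline*}
X\ge2\,y\,\sqrt{\Big(\frac{p^2}{2\,e}+p\Big)(2\,e-1)}\\
\ge y\,\sqrt{2\,p^2+4\,p}>(p+1)\,y\ge q\,y\,.
\end{multline*}
If $e\le\delta\,y^2$, we bound $1$ by $\delta\,y^2/e$. Since $2\,p-\delta>2$, we have $p^2-2\,\delta\ge(p-\delta)^2$, and therefore
\[
X\ge\frac{(p-\delta)^2\,y^2}{2\,e}+2\,e\ge2\,(p-\delta)\,y>q\,y\,.
\]
This covers both cases.\eop

\end{document}
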